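\documentclass{article}
\usepackage{theorem,amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{Co}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}

\title{On the high-frequency behavior of Stokes flows in domains with edges and vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the high-frequency law of Johnson, Koplik and Dashen for the dynamic permeability of every periodic porous medium
with Lipschitz walls. For polyhedral walls, we determine the next term. This proves the exponent predicted for wedges
by Cortis, Smeulders, Guermond and Lafarge, and shows that in three dimensions a vertex can produce a smaller exponent.
\end{abstract}

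\section*{Introduction}

We study the Stokes problem with a large parameter
\begin{equation} \label{stokes}
su-\Delta u+\nabla p=e,\quad \dv u=0\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega .
\end{equation}
Here $\Omega$ is a domain in a flat three-dimensional torus (the pore space of a periodic medium), $e$ is a unit vector and
$s\in\mathbb{C}\setminus(-\infty,0]$. Up to normalization, $k(s)=\int_\Omega u\cdot e\,dx$ is the dynamic permeability of the medium.
Imaginary values of $s$ correspond to time-harmonic flow. Let $E=e-\nabla\Phi$ be the flow of an ideal fluid, i.e., $\Phi$ is periodic
and harmonic, and $E$ is tangential to $\partial\Omega$. By a boundary layer argument for locally flat walls,
Johnson, Koplik and Dashen \cite{jkd} obtained the law
\begin{equation} \label{jkd}
s\,k(s)=\|E\|^2_{L_2(\Omega)}-\eps I+o(|\eps|),\qquad \eps=s^{-1/2}\to0,\qquad I=\int_{\partial\Omega}|E|^2\,d\sigma .
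\end{equation}
The length $\Lambda=2\|E\|^2/I$ has become a standard parameter in the acoustics of porous media.

At a reentrant edge, $E$ is in general unbounded and the boundary layer argument breaks down. Achdou and Avellaneda \cite{aa}
proposed that wedge-shaped walls add a term of fractional order to (\ref{jkd}). Cortis, Smeulders, Guermond and Lafarge \cite{csgl}
derived a different exponent. For a plane channel with wedges of apex angle $\beta$, they predicted a term of order
\begin{equation} \label{cortis}
\eps^{2\pi/(2\pi-\beta)}
\end{equation}
and supported this by computations. The recent paper \cite{lbf} develops the expansion to all orders for smooth walls and discusses
wedges on the basis of the formal term (\ref{cortis}). For the related problem of an oscillating body with edges,
numerical studies can be found in \cite{bws,loe}.

On the mathematical side, the stream function of a plane flow satisfies the equation $\eps^2\Delta^2\psi-\Delta\psi=0$. Expansions for
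regularly degenerating elliptic problems near isolated conical points, and the use of a rescaled problem in a cone for this purpose,
go back to Nazarov \cite{naz}. The role of the Neumann eigenvalues for the Stokes resolvent in a cone was found by
Kozlov and Rossmann \cite{kr}. We know of no earlier proof of (\ref{jkd}) for Lipschitz walls in three dimensions, or of the next term in the presence
of edges and vertices. Nor do we know of a proof, even for plane channels, that the coefficient of (\ref{cortis}) is different from zero.
These are the questions answered here.

In Section 1 we prove (\ref{jkd}) for all Lipschitz domains (Theorem \ref{t1}). Section 2 is devoted to Lipschitz polyhedra.
Near an edge $M$ with fluid angle $\theta_M>\pi$, the main singularity of $E$ is
$K_M\nabla\big(r^{\pi/\theta_M}\cos(\pi\vartheta/\theta_M)\big)$, where $K_M$ is a function on $M$.
Let $\nu$ be the least of the numbers $\pi/\theta_M$ with $K_M\not\equiv0$, and let $\mu-1$ be the least degree of homogeneity
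which occurs in the expansions of $E$ at the vertices. The main result (Theorem \ref{t2}) gives
\begin{equation} \label{main}
s\,k(s)=\|E\|^2-\eps I+C_E\,\omega(\eps)+o\big(|\omega(\eps)|\big),
\end{equation}
where
\begin{equation} \label{omega}
\omega(\eps)=\left\{\begin{array}{ll}\eps^{2\nu}&\mbox{if }2\nu<2\mu+1,\\
\eps^{2\nu}\log(1/\eps)&\mbox{if }2\nu=2\mu+1,\\ \eps^{2\mu+1}&\mbox{if }2\nu>2\mu+1.\end{array}\right.
\end{equation}
In the first case, $C_E=c(\nu)\sum\int_MK_M^2$, where the sum is taken over the edges with angle $\pi/\nu$.
We prove that $c(\nu)>0$ for every reentrant angle. In the third case, $C_E$ is a sum over the vertices. It is positive if
exactly three faces meet at each vertex. The sign comes from a test field which is an average of translates of the singular flow
(Lemma \ref{l8}). Curved edges are not considered in Section 2, and we do not determine the sign for arbitrary vertices.

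Section 3 contains the applications. The order (\ref{cortis}) is exact for every polygonal channel (Corollary \ref{c2}).
In three dimensions, the exponent need not be determined by the dihedral angles. It can be arbitrarily close to 1 while the
angles stay away from $2\pi$ (Corollary \ref{c3}). We also obtain the short-time behavior of the nonstationary flow
and the force on an oscillating body.

\section{The first term of the asymptotics in Lipschitz domains}

Let $X$ be a flat three-dimensional torus or $\R^3$, and let $\Omega\subset X$ be a connected Lipschitz domain with compact, nonempty
complement. We denote the \emph{inner} normal by $n$ and put $\rho(x)=\mbox{dist}(x,\partial\Omega)$. The product $(u,v)=\int u\cdot v\,dx$
is bilinear, and $\|\cdot\|$ is the $L_2$-norm. Let $H$ be the space of all $u\in L_2(\Omega)^3$ with $(u,\nabla\phi)=0$ for all
$\phi\in C_0^\infty(X)$, let $P$ be the orthogonal projection onto $H$, and let $V=H\cap H_0^1(\Omega)^3$. Note that
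$(\nabla u,\nabla v)=(\curl u,\curl v)$ for $u,v\in V$.

The parameter $\eps$ varies in a sector $|\arg\eps|\le\alpha<\pi/2$, and $h=|\eps|\le1/2$. The constants $c,C$ are independent of
$\eps$ and of the auxiliary parameter $L\ge1$. We put
\[
a_\eps(w,v)=(w,v)+\eps^2(\curl w,\curl v),\qquad \|w\|_h^2=\|w\|^2+h^2\|\curl w\|^2 .
\]
Then $|a_\eps(v,\bar v)|\ge\cos\alpha\,\|v\|_h^2$. Hence for every real $U\in H$ with $\curl U\in L_2$, there is a unique
$w_*\in U+V$ such that $a_\eps(w_*,v)=0$ for all $v\in V$. The number
\[
J_\eps(U)=a_\eps(w_*,w_*)
\]
is a quadratic form in $U$ and a holomorphic function of $\eps$. For $\eps>0$, it is the minimum of $\|w\|_\eps^2$ on $U+V$.
We will see in Section 3 that $sk(s)=\|E\|^2-J_\eps(E)$.

\begin{Le} \label{l1}
If $w\in U+V$ and $|a_\eps(w,v)|\le B\|v\|_h$ for all $v\in V$, then $|J_\eps(U)-a_\eps(w,w)|\le CB^2$.
In particular, $|J_\eps(U)|\le CJ_h(U)$.
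\end{Le}

P r o o f. For $v=w-w_*$, we have $a_\eps(w,w)=J_\eps(U)+a_\eps(v,v)$ and $\cos\alpha\,\|v\|_h^2\le|a_\eps(w,\bar v)|\le B\|v\|_h$.
For the last assertion, take the minimizer of $\|w\|_h$. \hfill $\Box$

\begin{Le} \label{l2}
Suppose that $F,g\in L_2(\Omega)$ and $(F,\nabla\phi)=-(g,\phi)$ for all $\phi\in C_0^\infty(X)$. Then there exists
$z\in H_0^1(\Omega)^3$ with $\dv z=g$ and $\|z\|_h\le C\big(\|F-PF\|+h\|g\|\big)$.
\end{Le}

P r o o f. We use the following property of Bogovski\u{\i}'s operator (see \cite[Section III.3]{galdi}, \cite{ghh}).
If a field $G\in L_2$ on a bounded Lipschitz domain in $\R^3$ has divergence in $L_2$ and zero normal trace, then there is
$z\in H_0^1$ with $\dv z=\dv G$, $\|z\|\le C\|G\|$ and $\|\nabla z\|\le C\|\dv G\|$.

The field $F'=F-PF$ satisfies the same identity as $F$, and $\curl F'=0$. Take a finite partition of unity in which $\phi_0$ vanishes near
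$\partial\Omega$ and the other $\phi_j$ are supported in coordinate cylinders. For $j\ge1$, let $z_j$ be the field which corresponds to $G=\phi_jF'$.
Put $z_0=\phi_0F'$, so that $\|\nabla z_0\|^2=\|\dv z_0\|^2+\|\curl z_0\|^2$. Then $z=\sum z_j$ satisfies $\dv z=g$,
$\|z\|\le C\|F'\|$ and $\|\nabla z\|\le C(\|g\|+\|F'\|)$. \hfill $\Box$ \\

In Sections 1 and 2, $E$ is an arbitrary real field in $H\cap C^\infty(\Omega)$ with bounded support such that $\curl E=0$ near $\partial\Omega$.
In a coordinate cylinder, $E$ is the gradient of a harmonic function whose Neumann data vanish on $\partial\Omega$. By Fubini's theorem,
its Neumann data for almost every smaller cylinder belong to $L_2$. Thus the theorem of Jerison and Kenig \cite{jk} applies. It states that
the nontangential maximal function of $E$ belongs to $L_2(\partial\Omega)$ and that $E$ has nontangential limits with $E\cdot n=0$
almost everywhere. We put $I=\int_{\partial\Omega}|E|^2d\sigma$.

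\begin{Le} \label{l3}
Let $G(x,y,y')$ be continuous, $|G(x,y,y')|\le C(1+|y|^2)$. Then
\[
\lim_{\eps\to+0}\ \frac1\eps\int_\Omega e^{-\rho/\eps}\,G(x,E,\nabla\rho)\,dx=\int_{\partial\Omega}G(x,E,n)\,d\sigma .
\]
\end{Le}

P r o o f. By a partition of unity, we may assume that $\Omega$ lies above a Lipschitz graph. Substitute $x=y+\eps te_3$, where $y\in\partial\Omega$,
so that $dx=\eps n_3\,d\sigma\,dt$. If $\partial\Omega$ has a tangent plane at $y$, then every boundary point nearest to $x$ lies within $o(\eps)$
of the projection of $x$ onto this plane. Hence $\rho/\eps\to tn_3(y)$, $\nabla\rho\to n(y)$ and $E(x)\to E(y)$ for almost all $(y,t)$
along any sequence $\eps\to0$. Since $\rho\ge c\eps t$ and the maximal function of $E$ is in $L_2$, dominated convergence applies. \hfill $\Box$

\begin{Th} \label{t1}
In every Lipschitz domain, $J_\eps(E)=\eps I+o(|\eps|)$ as $\eps\to0$, $|\arg\eps|\le\alpha$.
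\end{Th}

P r o o f. 1) Let $\eps>0$, $\chi=e^{-\rho/\eps}$, $w_0=\chi E$ and $g=\dv w_0=-\eps^{-1}\chi E\cdot\nabla\rho$.
Interior estimates give $\rho\nabla E\in L_2$. Since $1-\chi\le\rho/\eps$, it follows that $E-w_0\in H_0^1$. By Lemma \ref{l3},
\[
\|w_0\|_\eps^2=\int_\Omega\chi^2\big(|E|^2+|\nabla\rho\times E|^2\big)dx+o(\eps)=\eps I+o(\eps),\qquad \eps\|g\|=o(\eps^{1/2}).
\]
We show that $\|w_0-Pw_0\|=o(\eps^{1/2})$. Let $\phi\in C_0^\infty(X)$, $\|\nabla\phi\|_{L_2(\Omega)}=1$. Change $\phi$ outside $\Omega$ so that
$\|\nabla\phi\|_{L_2(X)}\le C$, and let $\phi_L$ be its mollification with radius $L\eps$. Then $\|\phi-\phi_L\|\le CL\eps$.
The integral of $\chi$ over the part of $\Omega$ in a ball of radius $L\eps$ is at most $C\eps(L\eps)^2$.
Therefore $\int_\Omega\chi|\nabla\phi_L|^2dx\le C/L$, and
\[
|(w_0,\nabla\phi)|\le|(g,\phi-\phi_L)|+\|\chi^{1/2}E\|\,\|\chi^{1/2}\nabla\phi_L\|\le CL\eps\|g\|+C(\eps/L)^{1/2}.
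\]
Since $L$ is arbitrary, the claim follows. Lemma \ref{l2} now gives $z$ with $w_0-z\in E+V$ and $\|z\|_\eps=o(\eps^{1/2})$.
Thus $J_\eps(E)\le\eps I+o(\eps)$.

2) For the lower bound, we argue as in the Modica--Mortola inequality. Let $u=E-w_*\in V$. Then
$(\|E-u\|^2+\eps^2\|\nabla u\|^2)^{1/2}\le J_\eps(E)^{1/2}+C\eps$. Take real fields $f,N\in C_0^\infty(X)^3$ with $|N|\le1$, and put $\psi=e^{-\rho/(L\eps)}$. Then
\begin{eqnarray*}
\eps\int_{\partial\Omega}N\cdot n\,|f|^2d\sigma&=&-\eps\int_\Omega\dv\big(\psi N|f-u|^2\big)dx\\
&\le&\big(1+L^{-1}+O(\eps)\big)\int_\Omega\psi\,\big(|f-u|^2+\eps^2|\nabla(f-u)|^2\big)dx .
\end{eqnarray*}
The triangle inequality and Lemma \ref{l3} yield
\[
\int_{\partial\Omega}N\cdot n\,|f|^2d\sigma\le(1+L^{-1})\Big(\liminf_{\eps\to0}\big(J_\eps(E)/\eps\big)^{1/2}+L^{1/2}\|f-E\|_{L_2(\partial\Omega)}\Big)^2 .
\]
Letting $N\to n$ and $f\to E$ in $L_2(\partial\Omega)$, and then $L\to\infty$, we get $\liminf J_\eps(E)/\eps\ge I$.

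3) By Lemma \ref{l1}, the holomorphic function $J_\eps(E)/\eps$ is bounded in every sector $|\arg\eps|\le\alpha<\pi/2$.
Vitali's theorem, applied to its dilates, extends the limit from the positive axis to all these sectors. \hfill $\Box$

\section{The second term of the asymptotics in polyhedra}

From now on, $\partial\Omega$ is in addition a finite union of flat faces. Let $\Sigma\ne\emptyset$ be the union of the edges and vertices.
We denote the distance from $\Sigma$ by $r$ and the distance from the set of vertices by $R$. If there are no vertices, we put $R=1$.
Let $\zeta$ be a fixed smooth function, $0\le\zeta\le1$, which equals 1 on $[0,\frac12]$ and 0 on $[1,\infty)$.

\subsection{An estimate for the remainder}

We write $[U]=|U|+r|\nabla U|+r^2|\nabla^2U|$ and
\[
\langle U\rangle_h^2=\int_\Omega\frac{h^2\,[U]^2}{r(r+h)}\,dx+h^2\|\curl U\|^2,\qquad
Q_\eps(U)=J_\eps(U)-\eps\int_{\partial\Omega}|U|^2d\sigma .
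\]
A real field $U\in C^2(\overline\Omega\setminus\Sigma)$ is called \emph{admissible} if it has bounded support, is solenoidal and tangential
to the faces, and $\langle U\rangle_h<\infty$. For such a field, $t^{-1}\int_{r<t}(|U|+|U|^2)\,dx\to0$ as $t\to0$. Hence the integrations
by parts below can be justified by inserting the factor $1-\zeta(r/t)$. In particular, $U\in H$.

\begin{Le} \label{l4}
All admissible fields satisfy $|Q_\eps(U)|\le C\langle U\rangle_h^2$. Consequently,
\begin{equation} \label{polar}
|Q_\eps(U)-Q_\eps(U')|\le C\,\langle U-U'\rangle_h\,\langle U+U'\rangle_h .
\end{equation}
\end{Le}

P r o o f. Choose a small $\kappa>0$ such that $\Omega\cap B(y,8\kappa r(y))$ is a half-ball for every $y\in\partial\Omega\setminus\Sigma$.
The region $\rho<\kappa r$ is covered by the disjoint segments $y+tn$, $0<t<2\kappa r(y)$, and $\nabla\rho$ is locally constant there. Put
\[
\chi=e^{-\rho/\eps},\qquad N=\zeta\big(\rho/(\kappa r)\big)\,\big(1-\zeta(r/h)\big)\,\nabla\rho .
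\]
Then $|\chi|\le e^{-c\rho/h}$, $|\nabla N|\le C/(r+h)$, and $N=0$ for $r<h/2$. At the points where $N\ne\nabla\rho$, we have $|\chi|\le Ch/(r+h)$.
On each of the above segments, $\sup|f|^2\le C\int(r^{-1}|f|^2+r|\partial_tf|^2)\,dt$ and $\int|\chi|^2dt\le Ch$.
Outside the segments, $|\chi|^2\le Ch/r$. Applying this to $f=U$ and $f=r(y)\nabla U$, we get
\begin{equation} \label{trace}
h^2\int_{\partial\Omega}\frac{|U|^2}{r+h}\,d\sigma+h\int_\Omega|\chi|^2\,\frac{|U|^2+r^2|\nabla U|^2}{r+h}\,dx\le C\langle U\rangle_h^2 .
\end{equation}

1) We write $F\equiv G$ if $\|F-G\|\le C\langle U\rangle_h$. Every function bounded by $Ch[U]/(r+h)$ is $\equiv0$. Thus
\[
\chi\,(N-\nabla\rho)\otimes U\equiv0,\qquad h\nabla(N\otimes U)\equiv0 .
\]
Since $N\cdot U\in H_0^1$ and $|\chi|\le Ch/\rho$, Hardy's inequality gives $\chi N\cdot U\equiv0$. Hence $\chi\nabla\rho\cdot U\equiv0$.
For $w_0=\chi U$ and $\eta=\chi N\times U$, it follows that
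\begin{equation} \label{equiv}
\eps\dv w_0\equiv0,\qquad \eps\curl w_0\equiv-\eta,\qquad \eps\curl\eta\equiv-\chi\nabla\rho\times(\nabla\rho\times U)\equiv w_0 .
\end{equation}
Consequently, for all $v\in H_0^1$,
\begin{equation} \label{res}
|a_\eps(w_0,v)|=\big|(w_0-\eps\curl\eta,v)+\eps(\eps\curl w_0+\eta,\curl v)\big|\le C\langle U\rangle_h\|v\|_h .
\end{equation}
Moreover, $w_0\equiv\eps\curl(\eta-N\times U)$. The last field lies in $H$, because $\eta-N\times U\in H_0^1$. Thus $w_0-Pw_0\equiv0$.
By Lemma \ref{l2} and (\ref{equiv}), there is $z\in H_0^1$ with $\dv z=\dv w_0$ and $\|z\|_h\le C\langle U\rangle_h$.
Since $|1-\chi|\le\rho/h\le r/h$, we have $U-w_0\in H_0^1$, so that $w_0-z\in U+V$. Now Lemma \ref{l1} and (\ref{res}) give
\[
|J_\eps(U)-a_\eps(w_0,w_0)|\le C\langle U\rangle_h^2 .
\]

2) It remains to evaluate
\[
a_\eps(w_0,w_0)=\int_\Omega\chi^2\Big(2|U|^2-(\nabla\rho\cdot U)^2-2\eps(\nabla\rho\times U)\cdot\curl U+\eps^2|\curl U|^2\Big)dx .
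\]
The second and fourth terms contribute $O(\langle U\rangle_h^2)$. So does the third, by the Cauchy inequality for $r<h$ and by (\ref{trace}) for $r>h$.
With an error of the same order, the first term equals
\[
2\int_\Omega\chi^2\,N\cdot\nabla\rho\,|U|^2dx=\eps\int_{\partial\Omega}N\cdot n\,|U|^2d\sigma+\eps\int_\Omega\chi^2\dv\big(N|U|^2\big)dx .
\]
Since $N\cdot n=1$ for $r>h$, this is $\eps\int_{\partial\Omega}|U|^2d\sigma+O(\langle U\rangle_h^2)$ by (\ref{trace}).
The estimate (\ref{polar}) follows by polarization. \hfill $\Box$

\subsection{Singularities of the potential flow}

The facts in this subsection are classical (cf. \cite{dauge,mr}). We derive them in the form needed below.
Let $M$ be an edge with fluid angle $\theta_M\in(0,2\pi)\setminus\{\pi\}$, and let $\nu_M=\pi/\theta_M$. We use coordinates $(x',x_3)$
in which $M$ lies on the $x_3$-axis, with polar coordinates $r$ and $\vartheta\in(0,\theta_M)$ for $x'$. Put $W_M=\nabla(r^{\nu_M}\cos\nu_M\vartheta)$.

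Suppose that $\varphi$ is harmonic in the part $r<2$, $|x_3|<2$ of the dihedron, has zero Neumann data on the faces, and $\|\nabla\varphi\|\le1$.
Then there is a function $K(x_3)$, equal to zero if $\theta_M<\pi$, such that
\begin{equation} \label{edge}
[\nabla\varphi-KW_M]\le C,\qquad |K^{(j)}|\le C_j\qquad\mbox{for }r<1,\ |x_3|<1 .
\end{equation}
Indeed, let $\varphi$ have mean value zero. By Caccioppoli's inequality, all derivatives $\partial_3^j\varphi$ are locally bounded in $H^1$.
Hence they are also bounded in $H^1$ on each cross-section, and $\Delta_{x'}\partial_3^j\varphi=-\partial_3^{j+2}\varphi$ is bounded in every $L_p$ there, $p<\infty$.
For $p$ slightly greater than 2, a variational solution of the plane Neumann problem with right-hand side in $L_p$ belongs to $W^{2,p}\subset C^1$
after subtraction of a multiple of $r^{\nu_M}\cos\nu_M\vartheta$. No subtraction is needed if $\theta_M<\pi$ (see \cite[Section 4.4]{gris}).
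This gives the bounds for $K^{(j)}$ and for the gradient of $\varphi-Kr^{\nu_M}\cos\nu_M\vartheta$. The bounds for the higher derivatives
follow from even reflection in the faces and interior estimates in balls of radius $cr$.

Applying (\ref{edge}) to local potentials of $E$, we obtain a smooth function $K_M$ on each edge. We fix $\nu\in(\frac12,1)$ such that
\[
K_M\equiv0\quad\mbox{whenever }\ \nu_M<\nu ,
\]
where $\equiv$ now has its usual meaning. The edges with $\nu_M=\nu$ are called \emph{critical}. If not all $K_M$ vanish identically,
the best choice is $\nu=\min\{\nu_M:K_M\not\equiv0\}$.

Near a vertex $q$, the domain coincides with a cone $D_q$. Separation of variables gives $E=\sum_{\lambda>0}\nabla(R^\lambda\phi_\lambda)$, where $\phi_\lambda$
lies in the eigenspace for the eigenvalue $\lambda(\lambda+1)$ of the Neumann Laplacian on the spherical cross-section of $D_q$.
Let $\mu$ be the least $\lambda$ such that $\phi_\lambda\ne0$ at some vertex. If there is no such $\lambda\le1$, we put $\mu=1$.
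Let $E_q$ be the term with $\lambda=\mu$ at the vertex $q$ (it may be zero), and let
\[
m=R^{\mu-\nu}r^{\nu-1}.
\]

\begin{Le} \label{l5}
There is a number $\delta>0$ with the following properties.

{\em 1)} $[E]\le Cm$ in $\Omega$, and $|K_M^{(j)}|\le C_jR^{\mu-\nu-j}$ on the critical edges.

{\em 2)} In the region $r<cR$, we have $[E-K_MW_M]\le Cm\,(r/R)^\delta$ near a critical edge $M$, and $[E]\le Cm\,(r/R)^\delta$ near the other edges.

{\em 3)} $[E_q]\le Cm$ in $D_q$, and $[E-E_q]\le CmR^\delta$ near $q$. Near an end $q$ of a critical edge, $K_M=k_{M,q}R^{\mu-\nu}+O(R^{\mu-\nu+\delta})$
with a constant $k_{M,q}$.
\end{Le}

P r o o f. By orthogonality, the integrals of $|E|^2$ and $|E_q|^2$ over $R<t$ are $O(t^{2\mu+1})$, and that of $|E-E_q|^2$ is $O(t^{2\mu+1+2\delta})$.
Where $r\ge cR$, we use reflection and interior estimates. Where $r<cR$, we use (\ref{edge}) after a dilation by a factor of order $R$.
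This gives $[E-K_MW_M]\le CR^{\mu-1}$ and $|K_M^{(j)}|\le C_jR^{\mu-\nu_M-j}$. The same holds for $E_q$, and with an additional factor $R^\delta$ for $E-E_q$.
The edge coefficient of $E_q$ is a multiple of $R^{\mu-\nu_M}$. Hence, if $K_M\equiv0$, the edge coefficients of $E_q$ and $E-E_q$ both vanish.
All assertions follow after decreasing $\delta$. \hfill $\Box$ \\

For $G\subset\Omega$, let ${\cal M}_h(G)$ be the integral of $h^2m^2/(r(r+h))$ over the part of $G$ which lies in a fixed bounded neighborhood of
$\partial\Omega\cup\mbox{supp}\,E$. The set $\{a<r<2a,\ t<R<2t\}$ has volume at most $Ca^2t$. Furthermore,
$\int_0^Rh^2r^{2\nu-2}(r+h)^{-1}dr\le C\min(h^{2\nu},hR^{2\nu-1})$. Multiplying by $R^{2\mu-2\nu}$ and integrating over $R$, we get
\begin{equation} \label{m1}
{\cal M}_h(\Omega)\le C\omega(h)\quad\mbox{and hence}\quad\langle E\rangle_h^2\le C\omega(h),
\end{equation}
where $\omega$ is the function (\ref{omega}). The same computation gives
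\begin{eqnarray}
&&\hspace{-3em}{\cal M}_h(r>Lh/2)\le CL^{2\nu-2}\omega(h),\quad {\cal M}_h\big(R<2h\log\tfrac1h\big)=o(\omega(h))\quad\mbox{if }2\nu\le2\mu+1, \label{m2}\\
&&\hspace{-3em}{\cal M}_h(R>Lh/2)\le CL^{2\mu+1-2\nu}\omega(h)\quad\mbox{if }2\nu>2\mu+1. \label{m3}
\end{eqnarray}

\subsection{The model problems in a sector and in a cone}

We treat two cases simultaneously.
\begin{itemize}
\item[(a)] $d=2$, $D\subset\R^2$ is the sector of a critical edge $M$, $W=W_M$, $\lambda=\nu$ and $m=r^{\nu-1}$.
Plane fields are regarded as three-dimensional fields which are independent of $x_3$ and have zero third component.
\item[(b)] $d=3$, $2\mu+1<2\nu$, $D=D_q$ with the vertex moved to the origin, $W=E_q$ and $\lambda=\mu$.
\end{itemize}
In both cases, $\gamma=2\lambda+d-2$ lies in $(1,2)$. We define $V(D)$, $J^D$, $Q^D$, $\langle\cdot\rangle_D$ and admissible fields in $D$
in the same way as in $\Omega$, with $\eps=h=1$.

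An admissible field $U$ in $D$ is transferred to $\Omega$ as follows. In case (b), $U^\eps(x)=U((x-q)/\eps)$. In case (a),
$U^\eps(x)=f(x_3)\,U(x'/\eps)$, where the real smooth function $f$ on $M$ may depend on $\eps$ and satisfies
\begin{equation} \label{f}
\|f\|_{L_2(M)}\le C,\qquad\eps\|f'\|_{L_2(M)}\to0,\qquad\eps^{-1}\min_{{\rm supp}\,f}R\to\infty .
\end{equation}
In case (b), we read $f$ and $\|f\|$ as 1.

\begin{Le} \label{l6}
As $\eps\to+0$, we have $Q_\eps(U^\eps)=\eps^d\big(\|f\|^2Q^D(U)+o(1)\big)$.
For a sum of such fields at different edges, or at different vertices, the right-hand sides add up.
\end{Le}

P r o o f. The boundary integral scales exactly, so we have to consider only $J_\eps$. Put $T_\eps w=(w,\eps\curl w)$.
Then $J^D(U)$ is the squared distance of $T_1U$ from $T_1V(D)$ in $L_2(D)$.

The fields with bounded support are dense in $V(D)$. To see this, replace $v$ by $\zeta(|x|/t)v-z_t$, where $z_t\in H_0^1$ solves
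$\dv z_t=v\cdot\nabla\zeta(|x|/t)$ in the Lipschitz domain $D\cap\{t/2<|x|<t\}$. By scaling, $\|z_t\|+t\|\nabla z_t\|\le C\|v\|_{L_2(|x|>t/2)}$.
If $w\in U+V(D)$ has bounded support, then $w^\eps\in U^\eps+V$ for small $\eps$, and (\ref{f}) gives
$\|T_\eps w^\eps\|^2=\eps^d(\|f\|^2\|T_1w\|^2+o(1))$. This proves the upper bound.

For the lower bound, we use the dual variational principle. Consider the pairs $Y=(\nabla p-\curl\eta,\eta)$ on $D$, where $p,\eta\in C_0^\infty(\R^d)$
are real and, for $d=2$, $\eta$ is parallel to the edge. If a pair $(v,\xi)$ is orthogonal to all $Y$, then its extension by zero satisfies
$\dv v=0$ and $\curl v=\xi$ in $\R^d$. Thus $v\in H^1(\R^d)$, i.e., $v\in V(D)$. Hence these pairs are dense in the orthogonal complement of $T_1V(D)$, and
\[
J^D(U)=\sup_Y\big(2(T_1U,Y)-\|Y\|^2\big).
\]
Transfer $p$ and $\eta$ to $\Omega$ in the same way as $U$. The pair $Y^\eps=(\eps\nabla p^\eps-\eps\curl\eta^\eps,\eta^\eps)$ is orthogonal to $T_\eps V$. Therefore,
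\[
J_\eps(U^\eps)\ge2(T_\eps U^\eps,Y^\eps)-\|Y^\eps\|^2=\eps^d\Big(\|f\|^2\big(2(T_1U,Y)-\|Y\|^2\big)+o(1)\Big).
\]
For small $\eps$, the test fields which belong to different edges, or to different vertices, have disjoint supports. This proves the last assertion. \hfill $\Box$ \\

We truncate $W$ by putting
\[
W_L(x)=\zeta\Big(\frac{|x|}L\Big)W+\frac1{\lambda+d-2}\,\frac{|x|}L\,\zeta'\Big(\frac{|x|}L\Big)\Big(W-\frac{W\cdot x}{|x|^2}\,x\Big).
\]
Here $W=\nabla\varphi$, where $\varphi$ is harmonic and $W\cdot x=\lambda\varphi$. The last bracket is orthogonal to $x$ and has divergence
$-\lambda(\lambda+d-2)\varphi/|x|^2$. Hence $W_L$ is solenoidal. It is tangential to the faces, $W_L(x)=L^{\lambda-1}W_1(x/L)$, and $[W_L]\le Cm$.
The field $\curl W_1$ contains no second derivatives of $\varphi$ and is supported in $\frac12\le|x|\le1$. Thus
\begin{equation} \label{curlW}
|\curl W_1|\le Cr^{\nu-1},\qquad\|\curl W_L\|^2\le CL^{\gamma-2}.
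\end{equation}

\begin{Le} \label{l7}
The finite limit $c(D,W)=-\lim_{L\to\infty}Q^D(W_L)$ exists.
\end{Le}

P r o o f. In case (a), fix $f\in C_0^\infty(M)$ with $\|f\|=1$. For every admissible $U$ in $D$, we have
$\limsup\eps^{-d}\langle U^\eps\rangle_\eps^2\le C\langle U\rangle_D^2$. So Lemmas \ref{l4} and \ref{l6} give $|Q^D(U)|\le C\langle U\rangle_D^2$,
and (\ref{polar}) holds in $D$. The function $m^2/(r(r+1))$ is integrable over $D$, and $W_L=W$ for $|x|<L/2$.
Together with (\ref{curlW}), this shows that $W_L$ is a Cauchy family in the norm $\langle\cdot\rangle_D$. \hfill $\Box$ \\

In case (a), this constant depends only on $\nu$, and we denote it by $c(\nu)$.

\begin{Le} \label{l8}
Suppose that $W\ne0$ and that there is a constant vector $b$ such that
\begin{equation} \label{b}
b\cdot n=1\quad\mbox{on all faces of }D .
\end{equation}
Then $c(D,W)>0$. In particular, $c(\nu)>0$.
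\end{Le}

P r o o f. 1) If $|b'-b|\le1$, the derivative of the characteristic function of $D$ in the direction $b'$ is the nonnegative measure $b'\cdot n\,d\sigma$.
Hence $B(x+tb,t)\subset D$ for $x\in\overline D$ and $t>0$. The same holds for the complement of $\overline D$ with $-b$ instead of $b$.
It follows that $(y,t)\mapsto y+tb$ is a bijection of $\partial D\times(0,\infty)$ onto $D$, with $dx=d\sigma\,dt$ by (\ref{b}). It also follows that
\begin{equation} \label{shift}
r(x+tb)\ge c\,r(x),\qquad|x+tb|\ge c\,|x|\qquad\mbox{for }x\in\overline D,\ t\ge0 .
\end{equation}

Let $U=W_L$ and $F=\curl U$ in $D$. We extend both fields by zero and put
\[
u(x)=\int_0^\infty e^{-t}\,U(x-tb)\,dt,\qquad w=U-u .
\]
Then $u$ is solenoidal in $\R^d$, vanishes outside $D$, and $w=\partial_bu$, where $\partial_b=b\cdot\nabla$.
The distributional curl of $U$ in $\R^d$ is $F+n\times U\,d\sigma$. Hence the distribution $\xi=\curl u$ is the function which vanishes outside $D$ and is given in $D$ by
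\begin{equation} \label{xi}
\xi(y+tb)=e^{-t}\,n\times U(y)+\int_0^te^{\tau-t}F(y+\tau b)\,d\tau .
\end{equation}
This function is in $L_2(\R^d)$. Thus $u\in H^1(\R^d)$, i.e., $u\in V(D)$. An integration by parts gives
\begin{equation} \label{w}
w(y+tb)=e^{-t}\,U(y)+\int_0^te^{\tau-t}\,\partial_bU(y+\tau b)\,d\tau .
\end{equation}

2) We compute the energy of $w$. Since $(\partial_bu,u)=0$ and $\partial_bu=\curl(u\times b)$, we have
\[
\|w\|^2=(w,U)=(u\times b,F)=(U\times b,F)-(w\times b,F).
\]
Here $(U\times b)\cdot F=\dv\big((b\cdot U)U-\frac12|U|^2b\big)$, which is Rellich's identity. So $(U\times b,F)=\frac12\int_{\partial D}|U|^2d\sigma$ by (\ref{b}).
Next, $\curl w=F-\xi=\partial_b\xi$ in $D$, and $|\xi|=|U|$ on $\partial D$. Therefore,
\[
\|\curl w\|^2=(\curl w,F)-(\partial_b\xi,\xi)=(\curl w,F)+\frac12\int_{\partial D}|U|^2d\sigma .
\]
Adding the two identities, we obtain
\begin{equation} \label{ident}
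a_1(w,w)-\int_{\partial D}|U|^2d\sigma=(\curl w-w\times b,\,F).
\end{equation}
Let $F^+(x)=\sup_{t\ge0}|F(x+tb)|$. By (\ref{xi}) and (\ref{w}), the modulus of the right-hand side is at most
\[
C\Big(\int_{\partial D}|U|\,F^+d\sigma+\int_D|\nabla U|\,F^+dx\Big).
\]
This expression equals $L^{\gamma-2}$ times its value for $L=1$. For $L=1$, we have $|U|+r|\nabla U|\le Cm$, and $F^+\le Cr^{\nu-1}$ by (\ref{curlW}) and (\ref{shift}).
Both integrals are then finite, because $\nu>\frac12$. Thus (\ref{ident}) tends to zero as $L\to\infty$.

3) Let $w_\infty$ be the field (\ref{w}) with $U=W$. By (\ref{shift}), $w=w_\infty$ on any given bounded set if $L$ is large.
We claim that $a_1(w_\infty,v)\ne0$ for some real solenoidal $v\in C_0^\infty(D)$. Otherwise, $\curl w_\infty$ would be annihilated by $1-\Delta$
and would therefore be smooth in $D$. But (\ref{xi}) gives
\[
|\curl w_\infty(y+tb)|=e^{-t}\,|W(y)| .
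\]
The field $W$ is homogeneous of degree $\lambda-1<0$. By uniqueness for the Cauchy problem, it does not vanish identically on a face.
So $\curl w_\infty$ is essentially unbounded near the interior point $b$, which proves the claim. Minimizing over the fields $w+tv$, $t\in\R$, we get
\[
Q^D(W_L)\le-\frac{a_1(w_\infty,v)^2}{a_1(v,v)}+o(1)\quad\mbox{as }L\to\infty .
\]
Hence $c(D,W)>0$. The two normals of a sector with angle in $(\pi,2\pi)$ are linearly independent, so (\ref{b}) holds in case (a). \hfill $\Box$

\begin{Rem} \label{r1}
{\em Condition (\ref{b}) holds at every vertex at which exactly three faces meet. Indeed, if the three normals were linearly dependent,
the three edges would be distinct rays on one straight line.}
\end{Rem}

\subsection{The asymptotic formula}

\begin{Th} \label{t2}
Let $\Omega$ be a Lipschitz polyhedron, let $\nu$ and $\mu$ be as in Subsection {\em 2.2}, and let $\omega$ be the function {\em (\ref{omega})}. Then
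\[
J_\eps(E)=\eps I-C_E\,\omega(\eps)+o\big(|\omega(\eps)|\big)\quad\mbox{as }\eps\to0,\ |\arg\eps|\le\alpha,
\]
where
\[
C_E=\left\{\begin{array}{ll}c(\nu)\sum_M\int_MK_M^2\,dx_3&\mbox{if }2\nu<2\mu+1,\\[1ex]
c(\nu)\sum_{M,q}k_{M,q}^2&\mbox{if }2\nu=2\mu+1,\\[1ex] \sum_qc(D_q,E_q)&\mbox{if }2\nu>2\mu+1 .\end{array}\right.
\]
The sums run over the critical edges, over the ends of the critical edges, and over the vertices, respectively.
In the first case, $C_E>0$ if $K_M\not\equiv0$ on some critical edge. In the third case, $C_E>0$ if {\em (\ref{b})} holds at every vertex with $E_q\ne0$.
\end{Th}

P r o o f. By Lemma \ref{l4} and (\ref{m1}), the holomorphic function $Q_\eps(E)/\omega(\eps)$ is bounded in every sector $|\arg\eps|\le\alpha<\pi/2$.
As in Theorem \ref{t1}, it is therefore enough to consider $\eps>0$.

1) Let $2\nu\le2\mu+1$. We fix $L$ and put $\tau=\eps\log(1/\eps)$,
\[
f_M=\big(1-\zeta(R/\tau)\big)K_M,\qquad E^\eps=\eps^{\nu-1}\sum_Mf_M(x_3)\,W_L(x'/\eps),
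\]
where $M$ runs over the critical edges. By Lemma \ref{l5}, we have $|f_M^{(j)}|\le C_jR^{\mu-\nu-j}$ and
\begin{equation} \label{fM}
c(\nu)\,\frac{\eps^{2\nu}}{\omega(\eps)}\sum_M\|f_M\|^2\to C_E,\qquad\frac{\eps^{2\nu+2}}{\omega(\eps)}\,\|f_M'\|^2\le C\,\frac{\eps^2}{\tau^2}\to0 .
\end{equation}
So the functions $\eps^\nu\omega(\eps)^{-1/2}f_M$ satisfy (\ref{f}). Lemmas \ref{l6} and \ref{l7} give
\begin{equation} \label{lim1}
\lim_{L\to\infty}\ \lim_{\eps\to0}\ Q_\eps(E^\eps)/\omega(\eps)=-C_E .
\end{equation}
For small $\eps$, we have $[E-E^\eps]\le Cm$ with $C$ independent of $L$. In the region $R>2\tau$, $r<L\eps/2$, the field $E^\eps$ equals
$K_MW_M$ near the critical edges and vanishes near the others. Hence $[E-E^\eps]\le Cm\,(L\eps/\tau)^\delta$ there by Lemma \ref{l5}.
Furthermore, (\ref{curlW}) and (\ref{fM}) give
\[
\eps^2\|\curl(E-E^\eps)\|^2\le\big(CL^{2\nu-2}+o(1)\big)\,\omega(\eps).
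\]
Using (\ref{m1}) in the above region and (\ref{m2}) outside it, we obtain
\begin{equation} \label{lim2}
\lim_{L\to\infty}\ \limsup_{\eps\to0}\ \langle E-E^\eps\rangle_\eps^2/\omega(\eps)=0 .
\end{equation}
The assertion follows from (\ref{polar}), (\ref{m1}), (\ref{lim1}) and (\ref{lim2}).

2) Let $2\nu>2\mu+1$. Now we put $E^\eps=\eps^{\mu-1}\sum_q(E_q)_L\big((x-q)/\eps\big)$. Then (\ref{lim1}) holds by Lemmas \ref{l6} and \ref{l7}.
By Lemma \ref{l5}, we have $[E-E^\eps]\le Cm$ everywhere and $[E-E^\eps]\le Cm\,(L\eps)^\delta$ for $R<L\eps/2$. By (\ref{curlW}),
$\eps^2\|\curl(E-E^\eps)\|^2\le(CL^{2\mu-1}+o(1))\,\omega(\eps)$. Thus (\ref{m1}) and (\ref{m3}) give (\ref{lim2}), and we conclude as before.

The assertions on the sign follow from Lemma \ref{l8}. Note that in the third case $\mu<1$, so that $E_q\ne0$ for at least one vertex. \hfill $\Box$

\section{Porous media and oscillating bodies}

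\subsection{The dynamic permeability}

Let $X$ be a torus and $E=Pe=e-\nabla\Phi$. The solution $u\in V$ of (\ref{stokes}) satisfies $s(u,v)+(\curl u,\curl v)=(E,v)$ for all $v\in V$.
Hence $w_*=E-su$ for $\eps=s^{-1/2}$, and
\[
J_\eps(E)=a_\eps(w_*,E)=\|E\|^2-s\,k(s).
\]
So Theorems \ref{t1} and \ref{t2} have the following consequence.

\begin{Co} \label{c1}
The law {\em (\ref{jkd})} holds for every Lipschitz pore space, and {\em (\ref{main})} holds for every Lipschitz polyhedron.
Both formulas are uniform in $|\arg s|\le2\alpha<\pi$.
\end{Co}

\begin{Rem}
{\em The function $k$ is the Laplace transform of the flux $\int_\Omega v(x,t)\cdot e\,dx$, where $v$ is the unforced nonstationary Stokes flow with
initial velocity $E$. We invert the transform along the arc $|s|=1/t$, $|\arg s|\le3\pi/4$, and the two adjoining rays. If $\omega(\eps)=\eps^\gamma$, this gives
\[
\int_\Omega v(x,t)\cdot e\,dx=\|E\|^2-2I\sqrt{t/\pi}+\frac{C_E}{\Gamma(1+\gamma/2)}\,t^{\gamma/2}+o(t^{\gamma/2})\quad\mbox{as }t\to0 .
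\]}
\end{Rem}

Next, we consider the geometry of \cite{csgl}.

\begin{Co} \label{c2}
Let $\Omega=\{g_-(x_1)<x_2<g_+(x_1)\}$, where $g_-<g_+$ are continuous, periodic, piecewise linear and not both constant. Let $e=e_1$, and let
$\beta<\pi$ be the least apex angle of the solid wedges. Then
\[
s\,k(s)=\|E\|^2-\eps I+\big(C_E+o(1)\big)\,\eps^{2\pi/(2\pi-\beta)}\quad\mbox{with }C_E>0 .
\]
\end{Co}

P r o o f. There are no vertices, so $\mu=1$. The field $E$ is plane. It is not zero, since $x_1$ is not periodic. Its stream function $\psi$ is
harmonic, periodic and constant on each wall. By the maximum principle, the difference between $\psi$ and its value on a wall has a strict sign in $\Omega$.
Therefore, the coefficient of $r^{\nu_M}\sin\nu_M\vartheta$ in its Fourier series at a corner is not zero. At a reentrant corner, this coefficient
is $\pm K_M$. It remains to apply Theorem \ref{t2} with $\nu=\pi/(2\pi-\beta)$. \hfill $\Box$

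\begin{Co} \label{c3}
There are polyhedral pore spaces with all fluid angles less than $9\pi/5$ for which
$sk(s)=\|E\|^2-\eps I+(C_E+o(1))\,\eps^\gamma$, where $C_E>0$ and $\gamma>1$ is arbitrarily close to $1$.
\end{Co}

P r o o f. Let $X=(\R/8\mathbb{Z})^3$ and $e=e_2$. For small $a>0$, let $\Omega$ be the complement of
\[
\{-1\le x_3\le0\}\ \cup\ \{|x_1|\le1,\ 0\le x_3\le1,\ |x_2|\le x_3+ax_1\}.
\]
This is a Lipschitz polyhedron, and exactly three faces meet at each vertex. As $a\to0$, the fluid angles tend to $\pi/4$, $\pi/2$, $3\pi/2$ or $7\pi/4$.
So we may take $\nu=5/9$.

The cone at the origin is $\{0<x_3<|x_2|-ax_1\}$. Its spherical cross-section consists of two symmetric halves whose areas are bounded from below
and which are joined along an arc of length $O(a)$. A logarithmic cut-off around this arc shows that the least Neumann eigenvalue in the class of
functions odd in $x_2$ is $O(1/\log(1/a))$. The corresponding eigenfunction $\phi$ is positive for $x_2>0$.

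By symmetry, $\Phi$ can be chosen odd in $x_2$. Then $x_2-\Phi$ equals 0 for $x_2=0$ and 4 for $x_2=4$. By the maximum principle for the mixed problem,
it is positive in between. Thus its expansion at the origin has a nonzero component along $\phi$. Consequently $\mu\to0$ as $a\to0$.
The third case of Theorem \ref{t2} and Remark \ref{r1} give the assertion with $\gamma=2\mu+1$. \hfill $\Box$

\subsection{The force on an oscillating body}

Let $X=\R^3$, and let the body $\R^3\setminus\Omega$ oscillate with velocity amplitude $e$. Choose a real solenoidal field $e_0\in C_0^\infty(\R^3)$
equal to $e$ near the body. The velocity $u\in e_0+V$ of the fluid satisfies $s(u,v)+(\nabla u,\nabla v)=0$ for all $v\in V$. The resistance in the direction $e$ is
${\cal F}(s)=s(u,u)+(\nabla u,\nabla u)$. We put $\nabla\Phi=e_0-Pe_0$, so that $\|\nabla\Phi\|^2$ is the added mass.
The field $e-\nabla\Phi$ has zero flux through large spheres. Hence we can change it outside a large ball into a smooth solenoidal field $E$ with bounded support.

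\begin{Co}
Let $s\to\infty$, $|\arg s|\le2\alpha<\pi$. For every Lipschitz body,
\[
{\cal F}(s)=s\,\|\nabla\Phi\|^2+s^{1/2}\int_{\partial\Omega}|e-\nabla\Phi|^2d\sigma+o(|s|^{1/2}).
\]
For a polyhedral body, the remainder equals $-\big(C_E+o(1)\big)\,s\,\omega(s^{-1/2})$.
\end{Co}

P r o o f. The field $Pe_0-E$ vanishes near $\partial\Omega$, is smooth, and is harmonic and square integrable near infinity. So it lies in $V$.
Hence $w=u-\nabla\Phi$ belongs to $E+V$ and is orthogonal to $\nabla\Phi$. The extension of $u$ by $e$ is a solenoidal field in $H^1(\R^3)$. Therefore
$(\nabla u,\nabla v)=(\curl w,\curl v)$ for $v\in V$ and for $v=u$. It follows that $w=w_*$ and
${\cal F}(s)=s\big(\|\nabla\Phi\|^2+J_\eps(E)\big)$. It remains to apply Theorems \ref{t1} and \ref{t2}. \hfill $\Box$

\end{document}
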